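\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\cyl}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cycle}{\mathsf C}
\newcommand{\PD}{\mathsf{PD}(1)}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\norm}[1]{\|#1\|}

\title{Directed Spatial Permutations on Tori of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

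\begin{document}

\begin{abstract}
  We determine exactly when the large cycles of a directed spatial
  permutation of the $n\times m$ torus converge to the
  Poisson--Dirichlet distribution with parameter one. This happens if
  and only if $|qn-pm|\to\infty$ for every non-zero integer pair
  $(p,q)$. Hammond and Helmuth proved convergence when $n-m$ is a large
  multiple of $\sqrt{m\log m}$, and asked what happens for other
  shapes. For nearly square tori, our criterion says that it is
  necessary and sufficient that $|n-m|$ diverge, however slowly. The
  main step is to show that the paths crossing a thin strip join their
  entrances to their exits by an almost uniform bijection. This leads
  to a form of Ohm's law for the number of crossings, from which both
  halves of the criterion follow.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{random spatial permutation} is a random bijection whose law
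discourages long jumps. Models of this kind originate in path
representations of quantum systems~\cite{Feynman,Toth}. A central
prediction is that long cycles, once they spread through the system,
forget its geometry: their lengths should follow a Poisson--Dirichlet
law, as they do for a uniform permutation. See~\cite{GUW} for a survey.

Schramm~\cite{Schramm} proved this for random transpositions on the
complete graph. It is also known for some models with exact formulas or
exact sampling algorithms, among them the annealed model of Betz and
Ueltschi~\cite{BU} and the Mallows model~\cite{GP}. Without such
structure, even the length scale of the cycles is hard to find. Elboim
and Sly~\cite{ES} constructed infinite cycles for the interchange
process in dimensions five and higher. In dimension one, unpublished
work of Kozma and Sidoravicius, reported in~\cite[Section~1.2.4]{GP},
gives the order of the expected cycle length for that process, and
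Drogin and Hern\'andez~\cite{DH} have proved localization for a class of
band permutations.

The closest work to ours is that of Hammond and Helmuth~\cite{HH}. They
introduced directed spatial permutations of the $n\times m$ torus, and
proved a Poisson--Dirichlet limit when $n=m+\ceil{C'\sqrt{m\log m}}$
with $C'$ large. This asymmetry keeps successive laps of a cycle apart.
They note that their method tolerates a somewhat larger asymmetry, and
that the conclusion should also hold for $n\gg m^2$.
In~\cite[Section~1.3]{HH} they ask what happens in general, and whether
there are rational resonances like those found for random mappings by
Hammond and Kenyon~\cite{HK}. We give a necessary and sufficient
condition on the side lengths. Resonances do occur, at every rational
aspect ratio, but each has bounded width.

\subsection{Model and Results}
\label{sec:model}

Fix $0<a<1/2$. For $n\geq1$ and $m\geq3$ let $\T_{n,m}=\Z_n\times\Z_m$.
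Attach to each $x\in\T_{n,m}$ an independent \emph{arrow} $\phi(x)$,
equal to $-1,0,1$ with probabilities $a,1-2a,a$. The \emph{directed
spatial permutation} is the map
\begin{equation*}
  \Phi(x)=(x_1+1,\;x_2+1+\phi(x)),
\end{equation*}
conditioned to be a bijection.

Write $\cycle(x)$ for the cycle through $x$. The \emph{cycle structure}
$\cX=(L_1,L_2,\dots)$ of a permutation lists the fractions of the ground
set occupied by its cycles, in decreasing order and padded with zeros.
We use the product topology on such lists. The law $\PD$ is that of the
decreasing rearrangement of $(\xi_i\prod_{j<i}(1-\xi_j))_{i\geq1}$,
where the $\xi_i$ are independent and uniform on $[0,1]$.

\begin{theorem}
  \label{thm:main}
  Fix $0<a<1/2$. Along any sequence of pairs $(n,m)$, the cycle
  structure $\cX(\Phi)$ converges weakly to $\PD$ if and only if
  \begin{equation}
    \label{eq:NR}
    |qn-pm|\to\infty\qquad\text{for every }(p,q)\in\Z^2\setminus\{(0,0)\}.
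  \end{equation}
\end{theorem}

Condition~\eqref{eq:NR} holds, for instance, whenever $n,m\to\infty$ and
$n/m$ tends to $0$, to $\infty$, or to an irrational number. For the
nearly square tori of~\cite{HH} it reads as follows.

\begin{corollary}
  \label{cor:square}
  Let $m\to\infty$ and $n=m+C(m)$ with $C(m)=o(m)$. Then $\cX(\Phi)$
  converges weakly to $\PD$ if and only if $|C(m)|\to\infty$.
\end{corollary}

At a resonance there are too many short cycles. Under $\PD$, the parts
of size at most $\varepsilon$ have expected total mass $\varepsilon$.
This should be compared with the next result.

\begin{theorem}
  \label{thm:res}
  Fix $0<a<1/2$ and positive integers $p,q$. Suppose that $m\to\infty$
  and $qn-pm$ stays bounded. There is a $c>0$ such that, for all small
  enough $\varepsilon>0$,
  \begin{equation*}
    \liminf\;\P\big[|\cycle(x)|\leq\varepsilon nm\big]\geq c\sqrt{\varepsilon}.
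  \end{equation*}
\end{theorem}

\subsection{Heuristics and Proof Outline}
\label{sec:sketch}

\subsubsection{A Conductance Heuristic}

Consider $n=m+r$ with $0\leq r\ll\sqrt m$. In one horizontal lap a cycle
is displaced vertically by $r$, plus a fluctuation of order $\sqrt n$.
The fluctuation dominates, so the cycle constantly runs into its own
past. Rather than follow it, cut the torus along a closed curve nearly
parallel to the mean direction of motion, and count the paths that cross
the resulting cylinder from bottom to top. Conservation of flux forces
at least $r$ crossings. Diffusion through a conductor of cross-section
$n$ and length $m$ should supply about $n/m$.

If there are many crossings, and if they are joined to one another
uniformly at random, then the cycles are those of a uniform permutation
of many short pieces, and $\PD$ follows. If there are boundedly many,
then a short piece of a cycle is usually confined to a small part of the
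torus, which makes it more likely to close up.

\subsubsection{Proof Outline}

Section~\ref{sec:law} recalls from~\cite{HH} the description of $\Phi$
by random matchings and the notion of a contact between two paths. The
rest of the argument has four steps.

\textbf{Heights and Brownian paths.} In Section~\ref{sec:paths} we find
the shortest period of the torus in the diffusive metric. Its length is
denoted by $\ell$, and it determines a height function. We show that a
small power of $\ell$ many paths, run for slightly more than $\ell^2$
steps, stay close to independent Brownian motions. The error probability
is small enough to allow a union bound over starting points.

\textbf{Crossings are uniformly shuffled.} It follows that \emph{every}
two upward crossings of a suitable thin strip have many contacts.
Switching one contact exchanges their exits. In
Section~\ref{sec:shuffle} we deduce that the bijection from entrances to
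exits is close to uniform in total variation, given everything outside
the crossings.

\textbf{Ohm's law.} When two strips overlap in a thin strip, the number
of crossings of their union is therefore nearly hypergeometric, and
reciprocals of crossing numbers approximately add. We iterate this in
Sections~\ref{sec:lower} and~\ref{sec:upper}. Deriving Ohm's law from
scatterers joined through randomly mixed channels is the idea behind the
DMPK theory of disordered wires; see~\cite{BBD}. A recursion for
crossing numbers in a hierarchical mirror model appears in~\cite{LT}. In
our model the mixing is not built in, and has to be proved.

\textbf{From crossings to cycles.} Section~\ref{sec:cycles} carries out
both halves of the heuristic. Unlike~\cite{HH}, we do not need Schramm's
coupling, or any concentration estimate for numbers of contacts.

\subsection{Future Directions}

Theorem~\ref{thm:res} does not identify a limit law at resonance. We
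expect that one exists when $qn-pm$ is constant, and that
$\sqrt\varepsilon$ is the true order. It would also be natural to try
the shuffling argument on the interchange process on a cycle, and on the
band permutations of~\cite{DH}. Higher dimensions will need a further
idea, since we use planarity to force contacts.

\subsection{Conventions and Notation}

Positive constants $c,C$ may change from line to line. They depend only
on $a$, except in Sections~\ref{sec:upper} and~\ref{sec:res}, where they
may also depend on the implicit constants in the hypotheses. The scale
$\ell$ is defined in Section~\ref{sec:height} and is always assumed
large. A quantity is \emph{negligible} if it is $O(\ell^{-A})$ for every
$A$, uniformly in the torus and in any vertices or levels involved. An
event holds \emph{with overwhelming probability} (w.o.p.) if its
complement has negligible probability. A \emph{path} is a finite
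sequence of successive iterates of the permutation under discussion. We
put $0/0=0$.

\section{The law of $\Phi$}
\label{sec:law}

This section replaces $\Phi$ by a slightly more general model, and
records the properties of its law that we need.

\subsection{Matchings and twisted tori}

Let $\lambda=a^2/(1-2a)^2$. Let $\mu_m$ be the law on matchings of the
cycle $\Z_m$ that gives a matching with $k$ edges a weight proportional
to $\lambda^k$. A matching is encoded by arrows: $\phi(y)=\pm1$ if $y$
is matched to $y\pm1$, and $\phi(y)=0$ if $y$ is unmatched.

\begin{definition}
  \label{def:twist}
  For $\nu\in\Z$ let
  \begin{equation*}
    \Lambda=\{(qn,\,pm-q\nu):p,q\in\Z\},\qquad \T=\Z^2/\Lambda,\qquad V=|\T|=nm.
  \end{equation*}
  Sample the arrows in the columns $0,\dots,n-1$ of $\T$ independently
  from $\mu_m$. The \emph{twisted model} with parameters $(n,m,\nu)$ is
  the permutation $\Psi(t,y)=(t+1,y+\phi(t,y))$ of $\T$.
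\end{definition}

Since $\mu_m$ is rotation invariant, the law of $\Psi$ is translation
invariant. We also write $\phi$ and $\Psi$ for their lifts to covers of
$\T$. A column of $\Phi$ is a \emph{global shift} if its arrows are all
$1$ or all $-1$. The next lemma is essentially~\cite[Section~2]{HH}.

\begin{lemma}
  \label{lem:reduce}
  Each column of $\Phi$ is a global shift with probability at most
  $Ce^{-cm}$. Condition on the positions and directions of the global
  shifts, and suppose that $n'\geq1$ columns remain. Then $\cX(\Phi)$
  has the law of $\cX(\Psi)$ with parameters $(n',m,\nu)$ for some
  $\nu$. If there are no global shifts, the parameters are $(n,m,n)$.
\end{lemma}
\begin{proof}
  The conditioning that defines $\Phi$ asks that $y\mapsto y+\phi(t,y)$
  be a bijection for each $t$, so the columns are independent. In such a
  bijection $\phi(y)=1$ excludes $\phi(y+1)=0$, and
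  $\phi(y)=\phi(y+1)=1$ forces $\phi(y+2)=1$. The same holds with
  directions reversed. So a column is a global shift or a matching.
  Relative to the identity, a shift has weight $\lambda^{m/2}$ and a
  matching with $k$ edges has weight $\lambda^k$. The matchings have
  total weight at least $(1+\lambda)^{\floor{m/2}}$, which gives the
  first claim.

  In either model, the cycle structure equals that of the return map to
  column $0$. For $\Phi$ this map is a product of rotations and $n'$
  independent matchings. Conjugation by a rotation preserves $\mu_m$, so
  all rotations may be moved to the end. The result is the return map of
  $\Psi$, with $\nu$ the total rotation.
\end{proof}

The sufficiency of~\eqref{eq:NR} will follow from a result for all
twists. Define
\begin{equation}
  \label{eq:kappa}
  \kappa=\min_{(p,q)\neq(0,0)}\max\Big\{|q\nu-pm|,\frac{q^2n}{m}\Big\}
  =\min_{(t,y)\in\Lambda\setminus\{0\}}\max\Big\{|y|,\frac{t^2}{V}\Big\}.
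\end{equation}

\begin{theorem}
  \label{thm:twist}
  Along any sequence of parameters with $\kappa\to\infty$, the cycle
  structure $\cX(\Psi)$ converges weakly to $\PD$.
\end{theorem}

Taking $\nu=0$, a product of $n$ independent random matchings of $\Z_m$
has a $\PD$ limit as soon as $n\gg m\gg1$. By contrast, a single point
needs order $m^2$ steps to equilibrate.

\subsection{Correlation decay and the plane model}

\begin{lemma}
  \label{lem:decay}
  The measures $\mu_m$ converge locally to a law $\mu$ on matchings of
  $\Z$. Let $I$ be an interval whose $d$-neighbourhood $I^+$ has at most
  $m/2$ points, regarded as a subset of both $\Z$ and $\Z_m$. Let
  $F\subset\Z_m$, and suppose that $\mu_m[\phi_F=\xi_F]>0$. Then the laws
  of $\phi_I$ under
  \begin{equation*}
    \mu_m[\,\cdot\mid\phi_F=\xi_F]\qquad\text{and}\qquad
    \mu[\,\cdot\mid\phi_{F\cap I^+}=\xi_{F\cap I^+}]
  \end{equation*}
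  are within $Ce^{-cd}$ in total variation.
\end{lemma}
\begin{proof}
  We use the standard disagreement argument~\cite{vdB}, at first with
  $\mu_{m'}$, $m'\geq m$, in place of $\mu$. Conditioning on some arrows
  deletes their vertices and the partners of those vertices, and leaves
  the matching model on the remaining graph. The two remaining graphs
  agree on the $(d-1)$-neighbourhood of $I$. Under either law, an edge
  is vacant with probability at least $1/(1+\lambda)$ given all other
  edges. Take independent samples. Except with probability $Ce^{-cd}$,
  this neighbourhood contains, on each side of $I$, an edge vacant in
  both samples. Given the outermost such edges, the samples have the
  same law between them. This proves the bound. The case $F=\emptyset$
  shows that $\mu$ exists, and we let $m'\to\infty$.
\end{proof}

The law $\mu$ is invariant under translations and reflections, so an
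arrow has mean zero. Let $\sigma^2>0$ be its variance. In the
\emph{plane model}, the columns of $\Z^2$ carry independent samples of
$\mu$. The vertical coordinate of a path is then a random walk with
centred steps. Two paths \emph{swap} when they occupy the two ends of a
matched edge.

\begin{lemma}
  \label{lem:gap}
  In the plane model, let $Z_t$ be the signed vertical gap between the
  paths from two distinct vertices of one column.
  \begin{enumerate}
  \item Almost surely the paths swap infinitely often.
  \item For $d,k,s\geq1$, the probability that $|Z_t|\leq d$ for more
    than $Ckd\sqrt s$ times $t\leq s$ is at most $2^{-k}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The process $Z$ is a Markov chain and a martingale. It never vanishes,
  its increments are at most $2$ in size, and it changes sign only at a
  swap. For $y<y'$, the event $\{\phi(y)=-1,\phi(y')=1\}$ can be
  produced by altering at most six edges, so it has $\mu$-probability at
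  least $c$. Hence $Z$ moves with conditional probability at least $c$
  at each step, and does not converge. A martingale with bounded
  increments that does not converge is unbounded in both
  directions~\cite[Theorem~4.3.1]{Durrett}. This gives (1).

  Let $f$ be even with $f''=\mathbf 1_{[-d-2,d+2]}$. The conditional
  mean of $f(Z_{t+1})-f(Z_t)$ is non-negative, and is at least $c$ when
  $|Z_t|\leq d$. Since $|f'|\leq d+2$ and $\E|Z_t-Z_0|\leq2\sqrt t$, the
  expected number of times counted in (2) is at most $Cd\sqrt s$, for
  every $Z_0$. Now apply Markov's inequality and the strong Markov
  property $k$ times.
\end{proof}

\subsection{Switching at contacts}

As in~\cite{HH}, a vertical edge $e$ of $\T$ is a \emph{contact} if it
belongs to the matching or if both its ends are unmatched. For a
configuration $\omega$ with a contact at $e$, let $\omega^e$ be obtained
by removing or adding $e$. This exchanges the images of the two ends of
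$e$ and changes nothing else.

\begin{lemma}
  \label{lem:switch}
  Suppose that each configuration $\omega$ is assigned a list
  $e_1,\dots,e_K$ of distinct contacts, where $K=K(\omega)\geq0$.
  Suppose that, for every $i\leq K$, the list assigned to $\omega^{e_i}$
  begins with $e_1,\dots,e_i$. Then there is a coupling of two samples
  $\omega,\omega'$ of the twisted model such that $\omega'$ is either
  $\omega$ or one of the $\omega^{e_i}$, and
  $\P[\omega'=\omega\mid\omega]\leq e^{-cK}$.
\end{lemma}
\begin{proof}
  Go through the list, independently accepting a vacant edge with
  probability $\min\{1,\lambda\}$ and an occupied edge with probability
  $\min\{1,1/\lambda\}$. Switch the first accepted edge, if there is
  one. The probability of rejecting $e_1,\dots,e_{i-1}$ is the same for
  $\omega$ and $\omega^{e_i}$, and $e_i$ is accepted by the Metropolis
  rule. So this move satisfies detailed balance.
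\end{proof}

\section{Equilibrium properties I: heights and Brownian paths}
\label{sec:paths}

From now on we work with the twisted model. We first choose coordinates
in which all tori look alike, and then approximate paths by Brownian
motions in those coordinates.

\subsection{The height function}
\label{sec:height}

Set $\norm{(t,y)}=\max\{|t|^{1/2},|y|\}$. This defines a metric on
$\Z^2$, and hence on $\T$. Let $\ell$ be the least value of
$\norm{\cdot}$ on $\Lambda\setminus\{0\}$, attained at $v=(T,-r)$ with
$r\geq0$. We call $(t/\ell^2,y/\ell)$ the \emph{rescaled coordinates} of
$(t,y)$. Define
\begin{equation*}
  \alpha=\frac{T}{\ell^2},\qquad \beta=\frac r\ell,\qquad
  M=\frac{V}{\ell^3},\qquad
  h(t,y)=\alpha\frac y\ell+\beta\frac t{\ell^2}=\frac{Ty+rt}{\ell^3}.
\end{equation*}
Then $\beta\geq0$ and $\max\{|\alpha|,\beta\}=1$. As $h(v)=0$, the
\emph{height} $h$ is a real function on the cylinder $\cyl=\Z^2/\Z v$.
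By minimality $v$ is primitive in $\Lambda$. Thus $h(\Lambda)=M\Z$, and
heights on $\T$ are defined modulo $M$. The \emph{strip} $[b,b')$ is the
set of vertices of $\cyl$ with heights in this interval.

\begin{lemma}
  \label{lem:geom}
  The following hold.
  \begin{enumerate}
  \item $M\geq1$ and $\kappa\leq\max\{r,\ell/M\}\leq\ell\leq m$.
  \item A step of $\Psi$ changes the height by at most $2/\ell$. A strip
    of width $w$ has $w\ell^3+O(\ell^2)$ vertices, and projects
    injectively to $\T$ if $w\leq M$.
  \item Any $z,z'\in\cyl$ have lifts to $\Z^2$ that differ by at most
    $|h(z)-h(z')|+1$ in each rescaled coordinate.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The open box $\{\norm{\cdot}<\ell\}$ has area $4\ell^3$ and contains
  no non-zero point of $\Lambda$, so $\ell^3\leq V$ by Minkowski's
  theorem. The rest of (1) follows from $T^2/V\leq\ell/M$ and
  $(0,m)\in\Lambda$. For (2), note that $\ell^3h$ takes each value in
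  $g\Z$ exactly $g$ times on $\cyl$, where $g=\gcd(T,r)\leq\ell^2$. For
  (3), note that $v$ has rescaled coordinates $(\alpha,-\beta)$. By
  adding a multiple of $v$ we can make the horizontal difference at most
  $1$ if $|\alpha|=1$, and the vertical difference at most $1$ if
  $\beta=1$. The formula for $h$ bounds the other difference.
\end{proof}

For each pair $z,z'$ we fix one choice as in (3), and call it the pair
of \emph{aligned lifts}. We also fix the scales
\begin{equation*}
  N=\ell^{1/100},\qquad R=\floor{\ell^{1/1000}},\qquad H=R^2,
\end{equation*}
and note that $N\geq R^{10}$.

\begin{lemma}
  \label{lem:local}
  For $x\in\Z^2$, the law of the arrows in
  $Q_x=\{z:\norm{z-x}\leq\ell/10\}$ is at negligible total variation
  distance from their law in the plane model.
\end{lemma}
\begin{proof}
  If two columns of $Q_x$ project to the same column of $\T$, then their
  images are at vertical distance at least $4\ell/5$, by the definition
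  of $\ell$. Reveal the columns of $Q_x$ one at a time, and apply
  Lemma~\ref{lem:decay} with $d=\floor{\ell/10}$.
\end{proof}

\subsection{The influence of revealed paths}

A path that is being explored feels a drift when it passes near arrows
that are already known. This drift is a martingale if the
\emph{columns} are revealed in order. We exploit this through a union
bound over all possible positions of the previously explored paths.

A \emph{piece} is a path in $\Z^2$ with at most $\ell^{1.99}$ vertices.
It is specified by its first vertex and its length. Let
$d=\floor{\ell^{0.01}}$. Given a piece $(x_t)$ and a family of pieces,
let $F_t$ be the set of $j$ with $0<|j|\leq d$ such that $x_t+(0,j)$
lies on a member of the family. Call $t$ \emph{crowded} if
$F_t\neq\emptyset$. Let $\mathsf b_t$ be the conditional mean under
$\mu$ of the arrow at $0$, given that the arrow at $j$ equals
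$\phi(x_t+(0,j))$ for each $j\in F_t$.

\begin{definition}
  A vertex $x\in\Z^2$ is \emph{regular} if the following hold.
  \begin{enumerate}
  \item[(R1)] Each piece starting within distance $\ell/20$ of $x$ has
    vertical displacement at most $\ell/100$.
  \item[(R2)] For each piece starting at $x$, and each family of at most
    $\ell^{0.04}$ pieces starting within distance $\ell/20$ of $x$,
    there are at most $\ell^{1.06}$ crowded times, and
    $|\sum_t\mathsf b_t|\leq\ell^{0.75}$.
  \end{enumerate}
\end{definition}

\begin{lemma}
  \label{lem:regular}
  Each vertex is regular w.o.p.
\end{lemma}
\begin{proof}
  Regularity of $x$ is determined by the arrows in $Q_x$, so by
  Lemma~\ref{lem:local} we may work in the plane model. Azuma's
  inequality gives (R1). By Lemma~\ref{lem:gap}(2) and a union bound,
  w.o.p.\ no two of the pieces in question have vertical distance in
  $[1,d]$ in more than $\ell^{1.02}$ columns. This bounds the number of
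  crowded times for all families at once.

  Now fix the first vertices and lengths of all the pieces. Both $x_t$
  and $F_t$ are determined by the columns before that of $x_t$. Given
  those columns, $\mathsf b_t$ has mean zero by the tower property. Also
  $|\mathsf b_t|\leq1$, and $\mathsf b_t=0$ unless $t$ is crowded. So,
  with $K_t$ the number of crowded times up to $t$, the process
  $\exp(\theta\sum_{s\leq t}\mathsf b_s-\theta^2K_t/2)$ is a
  supermartingale for each $\theta\in\R$. The probability that
  $|\sum_t\mathsf b_t|>\ell^{0.75}$ with at most $\ell^{1.06}$ crowded
  times is therefore at most $2\exp(-\ell^{0.44}/2)$. There are only
  $\exp(C\ell^{0.04}\log\ell)$ choices of first vertices and lengths.
\end{proof}

\subsection{Brownian coupling}

Our Brownian motions start at $0$ and have variance $\sigma^2$ per unit
time, unless stated otherwise.

\begin{proposition}
  \label{prop:BM}
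  Let $z_1,\dots,z_k\in\T$ be distinct, with $k\leq N$. Put
  \begin{equation*}
    Y_i(t)=\sum_{0\leq j<t}\phi(\Psi^jz_i),\qquad
    \zeta_i=\min\big\{t\geq1:\Psi^tz_i\in\{z_1,\dots,z_k\}\big\}.
  \end{equation*}
  There is a coupling with independent Brownian motions $B_1,\dots,B_k$
  such that, w.o.p.,
  \begin{equation}
    \label{eq:BM}
    \big|\ell^{-1}Y_i(\floor{s\ell^2})-B_i(s)\big|\leq\ell^{-1/10}
    \qquad\text{for all $i$ and all }0\leq s\leq\min\{N,\zeta_i/\ell^2\}.
  \end{equation}
  If the $z_i$ are at mutual distances at least $\ell/N$, then there are
  events $A_i$, determined by $B_i$ and of probability $1-o(1)$, such
  that $A_i$ and~\eqref{eq:BM} together imply $\zeta_i>N\ell^2$.
\end{proposition}
\begin{proof}
  Let $S=\ceil{N\ell^2}$. For $i=1,\dots,k$ in turn, reveal the first
  $\min\{S,\zeta_i\}$ arrows on the path from $z_i$. If $\zeta_i<S$,
  append $S-\zeta_i$ independent dummy variables, each with the law of
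  an arrow under $\mu$. No vertex is examined twice. Call the resulting
  sequence $\xi_1,\dots,\xi_{kS}$, and let $\mathsf m_j$ and
  $\mathsf v_j$ be the conditional mean and variance of $\xi_j$ given
  its predecessors.

  Only polynomially many vertices can be reached in $S$ steps from the
  $z_i$, so w.o.p.\ all of them are regular. Assume this. Cut the
  explored paths into at most $\ell^{0.04}$ pieces. Consider one of
  them, lifted so that it starts at $x$. By (R1), a lift of any of these
  pieces that comes within vertical distance $d$ of it must start within
  distance $\ell/20$ of $x$. Each piece has at most one such lift. In
  particular, the current piece does not come within vertical distance
  $d$ of its own translates by $\Lambda$. So we may apply (R2) to the
  family of these lifts of earlier pieces, and $F_t$ is then exactly the
  set of nearby positions whose arrows are already known. By
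  Lemma~\ref{lem:decay}, $\mathsf m_j$ is within $Ce^{-cd}$ of the
  corresponding $\mathsf b_t$, and $\mathsf v_j$ is within $Ce^{-cd}$ of
  $\sigma^2$ unless $t$ is crowded. Summing over pieces, w.o.p.\ for all
  $J\leq kS$,
  \begin{equation}
    \label{eq:char}
    \Big|\sum_{j\leq J}\mathsf m_j\Big|\leq\ell^{0.79}+1,\qquad
    \Big|\sum_{j\leq J}\mathsf v_j-\sigma^2J\Big|\leq\ell^{1.1}+1.
  \end{equation}

  The martingale $\sum_{j\leq J}(\xi_j-\mathsf m_j)$ has bounded
  increments and generates the same filtration as $(\xi_j)$. The
  Skorokhod embedding for martingales~\cite[Theorem~A.1]{HallHeyde}
  represents it as $W(\tau_J)$, where $W$ is a standard Brownian motion
  and the $\tau_J$ are increasing random times. The increment
  $\tau_j-\tau_{j-1}$ has conditional mean $\mathsf v_j$, and each of
  its moments is bounded by a constant. Since $kS\leq2\ell^{2.02}$,
  Burkholder's inequality bounds the $L^p$ norm of
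  $\max_J|\tau_J-\sum_{j\leq J}\mathsf v_j|$ by $C_p\ell^{1.01}$, for
  every $p$. With~\eqref{eq:char}, this gives
  $\max_J|\tau_J-\sigma^2J|\leq\ell^{1.2}$ w.o.p. Also, w.o.p.\ $W$
  varies by at most $\ell^{0.7}$ on each subinterval of $[0,\ell^3]$ of
  length $\ell^{1.2}$. Hence~\eqref{eq:BM} holds with
  \begin{equation*}
    B_i(s)=\ell^{-1}\big(W(\sigma^2(i-1)S+\sigma^2\ell^2s)-W(\sigma^2(i-1)S)\big),
    \qquad s\leq N.
  \end{equation*}
  These are independent, and we extend them independently past time $N$.

  Suppose finally that the $z_i$ are separated, that~\eqref{eq:BM}
  holds, and that $\zeta_i\leq N\ell^2$. Then
  $|B_i(s)-y|\leq\ell^{-1/10}$ for some $(s,y)$ with $0<s\leq N$ that is
  the rescaled displacement from a lift of $z_i$ to a lift of some
  $z_j$. All such displacements satisfy $\norm{(s,y)}\geq1/N$, and at
  most $CkN^2$ of them have $|y|\leq N$. Let $A_i$ be the event that
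  $|B_i|\leq N-1$ on $[0,N]$ and that none of these close approaches
  occurs. The density of $B_i(s)$ at $y$ is at most $C/\norm{(s,y)}$, so
  $\P[A_i^c]\leq o(1)+CN^4\ell^{-1/10}=o(1)$.
\end{proof}

When~\eqref{eq:BM} holds, the change of height along the path from $z_i$
is within $2\ell^{-1/10}$ of
\begin{equation*}
  X_i(s)=\alpha B_i(s)+\beta s.
\end{equation*}
Since $\beta\geq0$ and $\max\{|\alpha|,\beta\}=1$, we have
\begin{equation}
  \label{eq:rise}
  \P[X_i(w^2)\geq5w]\geq c\qquad\text{for all }w\geq5.
\end{equation}
Applying this with $w=R^4$ to $R^2$ disjoint time intervals shows that
\begin{equation}
  \label{eq:exit}
  \text{w.o.p.\ $X_i$ leaves $[-2R^4,2R^4]$ by time $N$.}
\end{equation}

\section{Equilibrium properties II: mixing and counting crossings}
\label{sec:cross}

The outputs of this section are Proposition~\ref{prop:shuffle}, on how
crossings are connected, and Propositions~\ref{prop:lower}
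and~\ref{prop:upper}, on how many there are.

\subsection{Definition of crossings and first properties}

\begin{definition}
  Let $b'\geq b+1$. An \emph{up-crossing} of $[b,b')$ is a path
  $z_0,\dots,z_k$ in $\cyl$ with $h(z_0)<b$ and $h(z_k)\geq b'$ whose
  \emph{interior} $z_1,\dots,z_{k-1}$ lies in the strip. For a
  \emph{down-crossing} we ask instead that $h(z_0)\geq b'$ and
  $h(z_k)<b$. In both cases $z_1$ is the \emph{entrance} and $z_k$ is
  the \emph{exit}. The numbers of up- and down-crossings are $U(b,b')$
  and $D(b,b')$.
\end{definition}

Distinct crossings of a strip have disjoint interiors, and each contains
a crossing of any smaller strip. So $U$ and $D$ can only decrease when
the strip is enlarged. There are $O(\ell^2)$ possible entrances, so both
are $O(\ell^2)$. The next lemma plays a role like that of the parity
argument in~\cite{KS}.

\begin{lemma}
  \label{lem:flux}
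  In every configuration, $U(b,b')-D(b,b')=r$.
\end{lemma}
\begin{proof}
  For a bijection $f$ of $\cyl$ that changes heights by a bounded
  amount, define the flux to be
  $\sum_z(\mathbf 1_{h(f(z))\geq b}-\mathbf 1_{h(z)\geq b})$. Flux is
  additive under composition, so involutions have flux zero. Now $\Psi$
  is an involution followed by translation by $(1,0)$. Its flux is
  therefore the number of vertices in $[b-r/\ell^3,b)$, which is $r$ by
  the proof of Lemma~\ref{lem:geom}(2). The paths that enter and leave
  the finite strip $[b,b')$ through the bottom contribute nothing to
  this flux. The remaining steps across level $b$ begin up-crossings or
  end down-crossings.
\end{proof}

\begin{lemma}
  \label{lem:base}
  For each $b$, w.o.p.\ $U(b,b+3H)\geq c\ell/H$.
\end{lemma}
\begin{proof}
  Call a vertex of height less than $b$ \emph{fast} if its path reaches
  height $b+3H$ within $H^2\ell^2$ steps. For $z$ in the strip
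  $[b-H,b-1)$, consider $z_i=z+(0,i\floor{\ell/(2R)})$ for $1\leq i\leq R$.
  Their heights are within $1/2$ of $h(z)$, and their mutual distances
  in $\T$ are at least $\ell/N$. Apply Proposition~\ref{prop:BM}. The
  events $A_i\cap\{X_i(H^2)\geq5H\}$ are independent, and have
  probability at least $c$ by~\eqref{eq:rise}. So w.o.p.\ at least $cR$
  of the $z_i$ are fast. A union bound makes this true for all $z$ at
  once, and averaging over $z$ gives at least $cH\ell^3$ fast vertices.
  Each fast vertex is among the $H^2\ell^2$ predecessors of the exit of
  an up-crossing of $[b,b+3H)$.
\end{proof}

\subsection{Crossings are uniformly shuffled}
\label{sec:shuffle}

Assume that $M\geq H+1$. We call a strip $[b,b+H)$ a \emph{buffer}. Let
$\Gamma\subset\T$ be the projection of the union of the interiors of its
up-crossings, and let
\begin{equation*}
  \cO=\big(\Gamma,\phi|_{\Gamma^c}\big)
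\end{equation*}
be the \emph{outside data}. These determine the set
$E=\Gamma\cap\Psi(\Gamma^c)$ of entrances and the set
$E'=\Gamma^c\setminus\Psi(\Gamma^c)$ of exits. The up-crossings define a
bijection $\pi\colon E\to E'$. Let $\pi^*\colon E\to E'$ be a bijection
that is uniformly distributed given $\cO$.

\begin{proposition}
  \label{prop:shuffle}
  The total variation distance between the laws of $(\cO,\pi)$ and
  $(\cO,\pi^*)$ is negligible. If $|\alpha|=1$, the same is true with
  down-crossings in place of up-crossings.
\end{proposition}
\begin{proof}
  Fix distinct vertices $u,u'$ of the strip $[b,b+1)$. We first show
  that exchanging their exits, when both are entrances, has a negligible
  effect on the law of $(\cO,\pi)$.
  \medskip

  \noindent\textbf{A list of contacts}: If $u$ and $u'$ are not both
  entrances, the list is empty. Otherwise let $P$ and $P'$ be the paths
  from $u$ and $u'$ to their exits. For $1\leq i\leq R$ let $z_i$ be the
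  first vertex of $P$ with height at least $b_i=b+iR$. For $i<R$ let
  $P_i$ be the part of $P$ from $z_i$ up to, but not including,
  $z_{i+1}$. Define $z_i'$ and $P_i'$ in the same way. Lift $P_i$ and
  $P_i'$ to $\Z^2$, starting from the aligned lifts of $z_i$ and $z_i'$.
  List the contacts with one end on each of these two lifted paths,
  ordered first by $i$ and then by column.

  The list is increasing along both $P$ and $P'$. Its entries up to a
  given contact $e$ are determined by the parts of $P$ and $P'$ that
  lead to the ends of $e$, and by the fact that $e$ is a contact.
  Switching $e$ leaves these parts alone and exchanges their
  continuations. The result is again two up-crossings. So
  Lemma~\ref{lem:switch} applies, and a switch preserves $\cO$ and
  replaces $\pi$ by $\pi\circ(u\,u')$.
  \medskip

  \noindent\textbf{The list is long}: We claim that it is negligibly
  likely that $u,u'\in E$ and the list has fewer than $cR$ entries.
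  Apply Proposition~\ref{prop:BM} to $u,u'$, obtaining $B,B'$ and
  $X,X'$. For $1\leq i<R$ let $\theta_i$ be the first time that $h(u)+X$
  equals $b_i-1/4$. Define bounded stopping times and increments by
  \begin{equation*}
    \hat\theta_1=\theta_1\wedge N,\qquad
    \hat\theta_i=\max\{\theta_i\wedge N,\hat\theta_{i-1}+10\},\qquad
    W_i(s)=B(\hat\theta_i+s)-B(\hat\theta_i),\quad 0\leq s\leq10.
  \end{equation*}
  Define $\theta_i'$ and $W_i'$ likewise. By the strong Markov property,
  all the $W_i$ and $W_i'$ are independent Brownian motions. Call $i$
  \emph{lucky} if
  \begin{enumerate}
  \item[(a)] $\alpha W_i(1)+\beta\geq1/2$ and $\alpha W_i'(1)+\beta\geq1/2$;
  \item[(b)] $|W_i|\leq2$ on $[0,1]$, and $|W_i'|\leq2$ on $[0,10]$;
  \item[(c)] $W_i(4)\geq10$ and $W_i(5)\leq-10$.
  \end{enumerate}
  As $|\alpha|+\beta\geq1$, this has probability at least $c$. So
  w.o.p.\ there are at least $cR$ lucky indices. Also, w.o.p.\
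  \eqref{eq:BM} holds, the exits in~\eqref{eq:exit} occur, and $X,X'$
  vary by less than $R/4$ on every subinterval of $[0,N+10]$ of length
  $10$.

  Assume all this, and that $u,u'\in E$. Neither path meets $\{u,u'\}$
  again before its exit. By~\eqref{eq:exit} both exits are reached
  before rescaled time $N$, so~\eqref{eq:BM} applies to the whole of $P$
  and $P'$. The bound on the variation of $X$ shows that
  $\hat\theta_i=\theta_i$, and that $P$ has not reached $z_{i+1}$ by
  rescaled time $\theta_i+10$. The same holds for $P'$.

  Let $i$ be lucky. By (a), $z_i$ is reached at a rescaled time in
  $[\theta_i,\theta_i+1]$, and $z_i'$ at one in
  $[\theta_i',\theta_i'+1]$. Their aligned lifts differ by at most $2$
  in each rescaled coordinate. Hence the two columns that the lift of
  $P_i$ occupies at times $\theta_i+4$ and $\theta_i+5$ are visited by
  the lift of $P_i'$, at times in $[\theta_i',\theta_i'+9]$. By (b) and
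  (c), the rescaled vertical gap from $P_i'$ to $P_i$ is at least
  $(10-2)-4-2-o(1)>0$ in the first of these columns. In the same way it
  is negative in the second. So the paths swap in between, and $i$
  contributes to the list. The claim follows.
  \medskip

  \noindent\textbf{Concluding}: For a value $o$ of $\cO$, put
  $f_o(\cdot)=\P[\cO=o,\pi=\cdot\,]$. The claim and
  Lemma~\ref{lem:switch} show that
  \begin{equation*}
    \sum_{o:\;u,u'\in E(o)}\big\|f_o-f_o(\,\cdot\circ(u\,u'))\big\|_1
  \end{equation*}
  is negligible. Every permutation $\varrho$ of $E(o)$ is a product of
  distinct transpositions, so
  \begin{equation*}
    \big\|f_o-f_o(\,\cdot\circ\varrho)\big\|_1\leq
    \sum_{\{u,u'\}\subset E(o)}\big\|f_o-f_o(\,\cdot\circ(u\,u'))\big\|_1.
  \end{equation*}
  Average over $\varrho$ and sum over $o$. There are $O(\ell^6)$ pairs
  $u,u'$ in all, which proves the first assertion.

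  For down-crossings, traverse the levels from the top and replace
  ``$\geq1/2$'' by ``$\leq-1/2$'' in (a). When $|\alpha|=1$ this holds
  if $\alpha W_i(1)$ and $\alpha W_i'(1)$ lie in $[-2,-3/2]$. So an
  index is still lucky with probability at least $c$, and the rest of
  the proof is unchanged.
\end{proof}

\subsection{Strips in series}

Consider levels with $b_-\leq b-1$, $b_+\geq b+H+1$ and
$b_+-b_-\leq M-1$. The strips $[b_-,b+H)$ and $[b,b_+)$ overlap in the
buffer $[b,b+H)$. Put
\begin{equation*}
  U_-=U(b_-,b+H),\qquad U_+=U(b,b_+),
\end{equation*}
and let $G$ be the number of down-crossings of $[b_-,b_+)$ that contain
no up-crossing of the buffer.

\begin{lemma}
  \label{lem:series}
  The variables $U_-$, $U_+$ and $G$ are functions of $\cO$, and
  $U(b_-,b_+)$ is a function of $(\cO,\pi)$. If $\pi$ is replaced by
  $\pi^*$, then $U(b_-,b_+)$ is hypergeometric given $\cO$, with mean
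  \begin{equation}
    \label{eq:series}
    \frac{U_-U_+}{U_-+U_+-r-G}.
  \end{equation}
  The denominator is at least $\max\{U_-,U_+\}$.
\end{lemma}
\begin{proof}
  Entrances and exits refer to up-crossings of the buffer. Run forwards
  from each exit until the path reaches an entrance or leaves
  $[b_-,b_+)$. Run backwards from each entrance until the path reaches
  an exit or leaves $[b_-,b_+)$. These paths use only arrows outside
  $\Gamma$, because $b_+-b_-\leq M-1$. Call an entrance or exit
  \emph{lower} or \emph{upper} if its path leaves through the bottom or
  the top, and \emph{external} in either case. The other entrances and
  exits are paired by their paths. So there are equally many external
  entrances and external exits.

  A path from below $b$ to height at least $b+H$ contains an up-crossing
  of the buffer. It follows that lower entrances correspond to
  up-crossings of $[b_-,b+H)$, and upper exits to up-crossings of
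  $[b,b_+)$. Their numbers are $U_-$ and $U_+$. The path leading to an
  upper entrance begins with a down-crossing of $[b,b_+)$. Conversely,
  the continuation of such a down-crossing either reaches an entrance,
  which is then upper, or first goes below $b_-$. The second case occurs
  $G$ times. By Lemma~\ref{lem:flux} there are thus $U_+-r-G$ upper
  entrances. So the denominator in~\eqref{eq:series} is the number of
  external entrances, and also of external exits.

  Starting from an external entrance, apply $\pi$ and the pairing
  alternately until an external exit is reached. This defines a
  bijection from external entrances to external exits, and $U(b_-,b_+)$
  counts the lower entrances that it sends to upper exits. Under $\pi^*$
  this bijection is uniform, since its law is invariant under permuting
  the external entrances.
\end{proof}

\subsection{Ohm's law: the lower bound}
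\label{sec:lower}

\begin{proposition}
  \label{prop:lower}
  Suppose that $M\geq R^3$ and $\ell/M\to\infty$. Then, uniformly in
  $b$,
  \begin{equation*}
    \P\big[U(b,b+M-1)\geq c\ell/M\big]\to1.
  \end{equation*}
\end{proposition}
\begin{proof}
  Let $w_i=H+2^{i-k}(M-1-H)$, with $k$ chosen so that $2H\leq w_0<3H$.
  Then $w_k=M-1$, and a strip of width $w_{i+1}$ is the union of two
  strips of width $w_i$ that overlap in a buffer. Let $\gamma_0=c\ell/H$
  be the bound in Lemma~\ref{lem:base}, and set
  \begin{equation*}
    \delta_i=\tfrac1{20}2^{-(k-i)/4},\qquad
    \gamma_{i+1}=\tfrac12(1-\delta_i)\gamma_i,\qquad
    p_i=\sup_b\P[U(b,b+w_i)<\gamma_i].
  \end{equation*}
  Since $\sum_{i<k}\delta_i<1/2$, we have $\gamma_i\geq2^{k-i-1}\gamma$,
  where $\gamma=2^{-k}\gamma_0=\Theta(\ell/M)$.

  If $U_-,U_+\geq\gamma_i$, then~\eqref{eq:series} is at least
  $\gamma_i/2$. A hypergeometric variable $Z$ satisfies
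  $\P[Z\leq(1-\delta)\E Z]\leq\exp(-\delta^2\E Z/2)$;
  see~\cite[Theorem~2.10]{JLR}. So Lemma~\ref{lem:series} and
  Proposition~\ref{prop:shuffle} give
  \begin{equation*}
    p_{i+1}\leq2p_i+\exp(-\delta_i^2\gamma_i/4)+O(\ell^{-3}).
  \end{equation*}
  Lemma~\ref{lem:base} gives $p_0=O(\ell^{-3})$, and
  $2^k\leq M\leq\ell$. Therefore
  \begin{equation*}
    p_k\leq O(\ell^{-2})+\sum_{j\geq1}2^j\exp(-c2^{j/2}\gamma)\to0.\qedhere
  \end{equation*}
\end{proof}

\subsection{Ohm's law: the upper bound}
\label{sec:upper}

This subsection is needed only for Theorem~\ref{thm:res}. Throughout it
we assume that
\begin{equation}
  \label{eq:crit}
  \ell\to\infty,\qquad r=O(1),\qquad M=\Theta(\ell).
\end{equation}
In particular $\beta=O(1/\ell)$ and $|\alpha|=1$.

\begin{lemma}
  \label{lem:baseupper}
  For each $b$, w.o.p.\ $U(b,b+R^4)\leq2\ell/R^3$. Moreover,
  $\E U(b,b+R^4)\leq C\ell/R^4$.
\end{lemma}
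\begin{proof}
  The strip embeds in $\T$, so the path from an interior vertex of a
  crossing does not return to that vertex before the exit. We may thus
  use~\eqref{eq:BM} along it, with $k=1$. Let $b'=b+R^4/2$. The process
  $X$ moves by $R^4/3$ within time $R^7$ with probability at most
  $Ce^{-cR}$. By a union bound over entrances, w.o.p.\ every up-crossing
  has at least $R^7\ell^2$ interior vertices before it reaches height
  $b'$. The strip has at most $2R^4\ell^3$ vertices, which gives the
  first claim.

  On each up-crossing, find the last vertex of height less than $b'$.
  Mark it and its $\floor{\ell^2}-1$ predecessors, as far as these are
  interior. By the first paragraph, w.o.p.\ there are
  $\floor{\ell^2}U(b,b+R^4)$ marked vertices. Fix $z$ in the strip and
  couple its path with $X$. Suppose that $z$ is marked. Outside an event
  of negligible probability, \eqref{eq:BM} and~\eqref{eq:exit} show that
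  $h(z)+X$ comes within $1$ of $b'$ during $[0,1]$, and that from time
  $1$ it stays above $b'-1$ until it reaches $b+R^4-1$. Let $O$ be the
  oscillation of $X$ on $[0,1]$. Since $\beta R^4\leq1$, the gambler's
  ruin formula bounds the probability of this Brownian event by
  \begin{equation*}
    CR^{-4}\,\E\big[(O+2)\mathbf 1_{O\geq|h(z)-b'|-1}\big]
    \leq CR^{-4}e^{-c|h(z)-b'|^2}.
  \end{equation*}
  Summing over $z$, the expected number of marked vertices is at most
  $C\ell^3/R^4$.
\end{proof}

\begin{proposition}
  \label{prop:upper}
  For all $b$ and all $2R^4\leq w\leq M-1$, we have
  $\E U(b,b+w)\leq C\ell/w$.
\end{proposition}
\begin{proof}
  Let $w_i=H+2^{i-k}(w-H)$, with $k$ chosen so that
  $R^4\leq w_0-H<2R^4$. Put $u_i=\sup_b\E U(b,b+w_i)$. By
  Lemma~\ref{lem:baseupper}, $u_0\leq C\ell/R^4$. Split a strip of width
  $w_{i+1}$ into two of width $w_i$, with the notation of
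  Lemma~\ref{lem:series}. The lower bound on its denominator shows
  that~\eqref{eq:series} equals
  \begin{equation}
    \label{eq:meanupper}
    \frac{U_-U_+}{U_-+U_+}\Big(1+\frac{r+G}{U_-+U_+-r-G}\Big)
    \leq\frac{U_-+U_+}{4}+\frac{r+G}{2}.
  \end{equation}

  To estimate $G$ we shuffle the down-crossings of the buffer. Note that
  $G$ counts those that both end a down-crossing of $[b,b_+)$ and begin
  a down-crossing of $[b_-,b+H)$. Given the outside data for
  down-crossings, the first condition singles out $D(b,b_+)$ entrances
  and the second singles out $D(b_-,b+H)$ exits. By
  Proposition~\ref{prop:shuffle}, and since all counts are $O(\ell^2)$,
  \begin{equation*}
    \E G=\E\Big[D(b,b_+)\frac{D(b_-,b+H)}{D(b,b+H)}\Big]+o(1).
  \end{equation*}
  The fraction is always at most $1$. By Lemmas~\ref{lem:flux},
  \ref{lem:base} and~\ref{lem:baseupper}, w.o.p.\ its numerator is at
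  most $2\ell/R^3$ and its denominator is at least $c\ell/R^2$. Thus
  $\E G\leq Cu_i/R+o(1)$.

  Now~\eqref{eq:meanupper} and Proposition~\ref{prop:shuffle} give
  $u_{i+1}\leq\frac12(1+C/R)u_i+C$. Since $k=O(\log\ell)=o(R)$, we obtain
  $u_k\leq C2^{-k}u_0+C\leq C\ell/w$. The last step uses
  $w\leq M=O(\ell)$.
\end{proof}

\section{From crossings to cycles}
\label{sec:cycles}

We prove Theorems~\ref{thm:twist} and~\ref{thm:res} in turn, and then
combine them to obtain Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:twist}}

Assume that $\kappa\to\infty$. By Lemma~\ref{lem:geom}, both $\ell$ and
$\max\{r,\ell/M\}$ tend to infinity. Fix $k$, and let $x_1,\dots,x_k$ be
independent uniform points of $\T$, independent of $\Psi$. With
probability $1-o(1)$ they are distinct. They then define a permutation
$\varpi$ of $\{1,\dots,k\}$, where $x_{\varpi(i)}$ is the first sample
point among $\Psi x_i,\Psi^2x_i,\dots$.

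We use Kingman's continuity theorem~\cite[Theorem~2.3]{Pitman}: random
ranked mass partitions converge in law if, for each $k$, the partitions
that they induce on $k$ independent samples converge in law. Sampling
from $\PD$ gives the cycle partition of a uniform
permutation~\cite[Chapter~3]{Pitman}. It therefore suffices to show that
$\varpi$ is asymptotically uniform. By passing to subsequences, we may
treat the cases $M<R^3$ and $M\geq R^3$ separately.

\subsubsection{Short tori}

Suppose that $M<R^3$. A ball of radius $\ell/N$ has
$O(\ell^3/N^3)=o(V)$ vertices. We may therefore condition on the $x_i$
and assume that their mutual distances are at least $\ell/N$. By
Lemma~\ref{lem:geom}(3), $x_1$ and $x_2$ have lifts to $\Z^2$ that
differ by at most $R^3+1$ in each rescaled coordinate. Follow the paths
from these lifts, stopping each just before it next meets a lift of a
sample point. List the contacts between them in order of column.
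Switching one of them exchanges the continuations of the two paths. So
the list satisfies the hypothesis of Lemma~\ref{lem:switch}, and a
switch replaces $\varpi$ by $\varpi\circ(1\,2)$.

Apply Proposition~\ref{prop:BM} to $x_1,\dots,x_k$. With probability
$1-o(1)$ both paths last for at least $N\ell^2$ steps. Their rescaled
vertical gap then follows, up to an error $o(1)$, a Brownian motion of
variance $2\sigma^2$ for a time at least $N/2$. Its starting point is
$O(R^3)$ with probability $1-o(1)$. Since $N\gg R^6$, its number of
passages between $-1$ and $1$ tends to infinity in probability. Each
passage forces a swap. By Lemma~\ref{lem:switch}, the laws of $\varpi$
and $\varpi\circ(1\,2)$ are within $o(1)$ in total variation. The same
applies to every transposition, so $\varpi$ is asymptotically uniform.

\subsubsection{Long tori}

Suppose that $M\geq R^3$. Every subsequence has a further subsequence on
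which $r\to\infty$ or $\ell/M\to\infty$. So Lemma~\ref{lem:flux} and
Proposition~\ref{prop:lower} show that
\begin{equation}
  \label{eq:many}
  U(H+1-M,H)\to\infty\quad\text{in probability}.
\end{equation}

Consider a buffer and its set $\Gamma$, and note that
$|\Gamma|\leq2H\ell^3=o(V)$. Deleting $\Gamma$ from the cycles that meet
it leaves a collection of paths, which we call \emph{links}. Each link
starts at an exit and ends just before an entrance. The links are
determined by $\cO$, and $\pi$ determines which link follows which.
Under $\pi^*$ this successor map is a uniform permutation of the links.
Write $\Gamma_0$ and $E_0$ for the sets $\Gamma$ and $E$ of the buffer
$[0,H)$.

\begin{lemma}
  \label{lem:hit}
  Let $\tau(x)=\inf\{t\geq0:\Psi^tx\in E_0\}$. If $x$ is uniform on
  $\T$, then $\tau(x)/V\to0$ in probability.
\end{lemma}
\begin{proof}
  All but $o(V)$ vertices have a lift with height in $[H+1-M,-H-2]$. Fix
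  such an $x$; the estimates below are uniform in this choice. Let
  $b=h(x)+1$, and consider the buffer $[b,b+H)$ and its links. Modulo
  $M$ this buffer is disjoint from $[-1,H)$, so its outside data $\cO$
  determine $E_0$. Call a link \emph{useful} if it meets $E_0$.

  An up-crossing of $[b,H)$ begins with an up-crossing of the buffer.
  The rest of its interior lies in a single link, since it does not
  cross level $b$ modulo $M$ again. This link is useful, and different
  crossings give different links. By~\eqref{eq:many} and monotonicity,
  the number of useful links tends to infinity in probability.

  Since $N\gg H^2$, the process $X$ exceeds $H+2$ before time $N$ with
  probability $1-o(1)$. By Proposition~\ref{prop:BM}, with probability
  $1-o(1)$ the path from $x$ enters $\Gamma$ within $N\ell^2$ steps.
  This event is determined by $\cO$. On it, $x$ lies on a link
  $\mathsf L$. Let $g$ be the number of useful links other than
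  $\mathsf L$. Let $\Sigma$ be the total size of the links visited after
  $\mathsf L$, up to and including the first of these $g$. Set
  $\Sigma=\infty$ if the path returns to $\mathsf L$ first. Then
  \begin{equation*}
    \tau(x)\leq N\ell^2+|\Gamma|+\Sigma=o(V)+\Sigma.
  \end{equation*}

  Under $\pi^*$, the links that follow $\mathsf L$ can be generated by
  putting all links in a uniform order and reading until $\mathsf L$
  appears. A given link comes no later than the first of the $g$ useful
  ones with probability at most $1/g$. The links have total size at most
  $V$. So, under $\pi^*$ and for each $\delta>0$,
  \begin{equation*}
    \P[\Sigma>\delta V\mid\cO]\leq\frac1g+\frac1{\delta g}.
  \end{equation*}
  Since $\Sigma$ is a function of $(\cO,\pi)$, the lemma follows from
  Proposition~\ref{prop:shuffle}.
\end{proof}

The sample points are independent. So Lemma~\ref{lem:hit} implies that,
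with probability $1-o(1)$, none of them lies in $\Gamma_0$ and the path
from each reaches $E_0$ before it meets another. They then lie on $k$
distinct links of the buffer $[0,H)$. This last event is determined by
the points and the outside data of that buffer. On it, $\varpi$ is the
permutation that the successor map induces on these $k$ links. A uniform
permutation induces a uniform permutation on any fixed subset. By
Proposition~\ref{prop:shuffle}, $\varpi$ is asymptotically uniform. This
completes the proof of Theorem~\ref{thm:twist}. \qed

\subsection{Proof of Theorem~\ref{thm:res}}
\label{sec:res}

We may take $p$ and $q$ coprime. Since $n=\Theta(m)$,
Lemma~\ref{lem:reduce} allows us to work with the twisted model with
$\nu=n$. The vector $v_0=(qn,pm-qn)$ is primitive in $\Lambda$, and
$\norm{v_0}=\sqrt{qn}$ for large $m$. Two vectors of at most this norm
have determinant $O(n^{3/2})=o(V)$, so they are parallel if both lie in
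$\Lambda$. Hence $v=\pm v_0$, and~\eqref{eq:crit} holds.

Put $L=\floor{\varepsilon V}$. For fixed $j\neq0$ define
\begin{equation*}
  \rho=\P[|\cycle(x)|\leq L],\qquad
  \rho_j=\P\big[x+(0,j)\in\{\Psi x,\dots,\Psi^Lx\}\big].
\end{equation*}
Neither depends on $x$. We first show that a near return is no more
likely than an exact one.

\begin{lemma}
  \label{lem:near}
  For each fixed $j\neq0$, we have $\rho\geq\rho_j-o(1)$.
\end{lemma}
\begin{proof}
  Let $x'=x+(0,j)$. List, in order, those pairs $\{\Psi^tx,\Psi^tx'\}$
  with $0\leq t<n$ that are contacts. This list satisfies the hypothesis
  of Lemma~\ref{lem:switch}. Its length tends to infinity in
  probability, by Lemmas~\ref{lem:gap}(1) and~\ref{lem:local}. Suppose
  that the path from $x$ first reaches $x'$ at a time $s\leq L$. Then
  $s$ is a multiple of $n$. For $t<n$, the path up to time $s-1$ visits
  $\Psi^tx$ once and does not visit $\Psi^tx'$. So after a switch at
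  $\{\Psi^tx,\Psi^tx'\}$, the path from $x'$ joins the old path from $x$
  at time $t+1$, and returns to $x'$ at time $s$. Now apply
  Lemma~\ref{lem:switch}.
\end{proof}

It remains to show that near returns are common. Divide $\T$ into $K\geq2$
strips of width $M/K$. By Proposition~\ref{prop:upper} and
Lemma~\ref{lem:flux}, for large $m$ these strips have at most $C_1K^2$
crossings in expectation, counting both directions. Here $C_1$ does not
depend on $K$. For small $\varepsilon$ choose
\begin{equation*}
  K=\floor{(4C_1\varepsilon)^{-1/2}},\qquad J=\ceil{7/(K\varepsilon)}.
\end{equation*}
We may assume that $\rho\leq1/4$, as there is otherwise nothing to
prove. Call $z\in\T$ \emph{slow} if the path
$P_z=(z,\Psi z,\dots,\Psi^{L-1}z)$ has $L$ distinct vertices and
contains none of these crossings. Each crossing lies in at most $L$ of
the paths $P_z$ with distinct vertices. So the expected number of slow
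vertices is at least $V-\rho V-C_1K^2L\geq V/2$.

Let $z$ be slow. The heights along $P_z$ lie in an interval of length
$2M/K$. For $y\in\T$ let $n_y$ be the number of vertices of $P_z$ in the
segment $y+\{0\}\times\{1,\dots,J\}$. Then $\sum_yn_y=JL$, and for large
$m$ at most $3V/K$ terms are non-zero. By the Cauchy--Schwarz inequality
and the choice of $J$,
\begin{equation*}
  \sum_yn_y(n_y-1)\geq\frac{J^2L^2K}{3V}-JL\geq\frac{J^2L^2K}{6V}.
\end{equation*}
The left side is at most $2J$ times the number of pairs $(x,j)$ with
$x\in P_z$, $0<|j|<J$ and $x+(0,j)\in\{\Psi x,\dots,\Psi^Lx\}$. Each $x$
lies on at most $L$ of the paths $P_z$. Summing over slow $z$ and taking
expectations gives
\begin{equation*}
  2JLV\sum_{0<|j|<J}\rho_j\geq\frac V2\cdot\frac{J^2L^2K}{6V}.
\end{equation*}
Thus $\rho_j\geq LK/(48V)$ for some $0<|j|<J$. As $J$ does not depend on
$m$, Lemma~\ref{lem:near} yields $\rho\geq K\varepsilon/48-o(1)$. Since
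$K\varepsilon\geq c\sqrt\varepsilon$, Theorem~\ref{thm:res} follows. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Assume~\eqref{eq:NR}. Taking $(p,q)=(0,1)$ and $(1,0)$ shows that
$n,m\to\infty$. By passing to subsequences we may assume that either
$n>m^3$ throughout or $n\leq m^3$ throughout.

If $n>m^3$, then by Lemma~\ref{lem:reduce} and Markov's inequality, with
probability $1-o(1)$ there are $n'\geq n/2$ columns that are not global
shifts. For every $\nu$, the parameters $(n',m,\nu)$ then have
$\kappa\geq\min\{m,n'/m\}=m$. So Theorem~\ref{thm:twist} applies,
conditionally on the shifts.

If $n\leq m^3$, then with probability $1-o(1)$ there are no global
shifts, and we must check that $\kappa\to\infty$ when $\nu=n$. Suppose
instead that $\kappa\leq K$ along a subsequence, and let $(p,q)$ attain
the minimum in~\eqref{eq:kappa}. Since $n,m\to\infty$, both $p$ and $q$
are eventually non-zero. Then $|q|n\geq m-K\geq m/2$ and $q^2n\leq Km$.
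These give $|q|\leq2K$ and $|p|\leq(|q|n+K)/m\leq K+1$. So one pair
$(p,q)$ occurs infinitely often, contrary to~\eqref{eq:NR}.

Conversely, suppose that~\eqref{eq:NR} fails. Pass to a subsequence on
which $qn-pm$ is bounded for some fixed $(p,q)\neq(0,0)$. There are at
most $m$ cycles, while $\PD$ has infinitely many non-zero parts. So we
may assume that $m\to\infty$.

Suppose that $n$ is constant along a further subsequence. The vertical
increments $1+\phi(x)$ of $\Phi$ lie in $\{0,1,2\}$, and their sum
around a cycle is a multiple of $m$. So this sum is positive for at most
$2n$ cycles. Every other cycle is a row of $\T_{n,m}$. Hence
$L_{2n+1}\leq1/m\to0$, and the limit is not $\PD$.

In the remaining case $n,m\to\infty$, so we may take $p,q>0$, and
Theorem~\ref{thm:res} applies. By translation invariance,
\begin{equation*}
  \P[|\cycle(x)|\leq\varepsilon nm]=1-\E\sum_iL_i\mathbf 1_{L_i>\varepsilon}.
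\end{equation*}
The sum is a bounded function of finitely many coordinates, and is
almost surely continuous under $\PD$. A size-biased part of $\PD$ is
uniform on $[0,1]$. So convergence to $\PD$ would make this probability
tend to $\varepsilon$. For small $\varepsilon$ this contradicts
Theorem~\ref{thm:res}. \qed

\end{document}
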